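\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\vol{\mathrm{vol}}
\def\G{\mathrm{G}}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\newcommand{\dlat}{\mathrm{d}}
\newcommand{\esc}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}
\title[Optimal Rogers-Shephard type inequalities]{Optimal Rogers-Shephard type inequalities for sections and for log-concave measures}
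\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $m$-dimensional section of the difference body of a convex
body $K\subset\R^n$ has volume at most
$\bigl(C\min\{\sqrt{m},\sqrt{n/m}\}\bigr)^m$ times that of the largest
parallel section of $K$, and that this is optimal for all $m$ and $n$, up to
the value of $C$. This closes the gap left by Rudelson in 1998: the worst
ratio of volume radii, known to lie between $\sqrt{\log n}$ and $n^{1/3}$, is
of order $n^{1/4}$. More generally, for every log-concave measure and every
$t\geq1$, some translate of $tK$ has at least $e^{-Cn/t^2}$ times the measure
of $K-K$, and some translate of $Cn^{1/4}K$ has at least half of it. Both
estimates are optimal already for the Gaussian measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$ with scalar product $\esc{\cdot}{\cdot}$, Euclidean norm
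$|\cdot|$ and unit ball $B_n$. The family of compact convex subsets of $\R^n$
with interior points (convex bodies) is $\K^n$, the Grassmannian of
$m$-dimensional linear subspaces is $\G(n,m)$, and $P_H$ is the orthogonal
projection onto $H$. We write $\vol_m$ for $m$-dimensional volume. For a
convex body $L$ with $0\in\inter L$, its support function, gauge and polar
body are $h_L$, $\|\cdot\|_L$ and $L^\circ$, and $N(A,L)$ is the least number
of translates of $L$ that cover $A$. The standard Gaussian measure is
$\gamma_n$, and $G$ is a standard Gaussian vector in the space under
consideration. The letters $C,c,C_1,c_1,\dots$ stand for positive absolute
constants; those without a subscript may change from line to line. Our general
references are \cite{AGM}, \cite{BGVV} and \cite{Pi}.

The difference body $K-K=\{x-y:x,y\in K\}$ is the usual means of passing from
an arbitrary convex body to a symmetric one. What this costs in volume was
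determined in \cite{RS1}.

\begin{thm}[The Rogers-Shephard inequality]\label{t:RS}
Every $K\in\K^n$ satisfies
\[
\vol_n(K-K)\leq\binom{2n}{n}\vol_n(K),
\]
and simplices are the only cases of equality.
\end{thm}

Alonso-Guti\'errez, Hern\'andez Cifre, Roysdon, Yepes Nicol\'as and Zvavitch
\cite{AHRYZ} proved that $\mu(K-K)\leq\binom{2n}{n}\sup_x\mu(x+K)$ for every
measure $\mu$ with a radially decreasing density, and raised the question of
comparing
\begin{equation}\label{e:question}
\sup_{\omega\in\R^n}\mu(K-K+\omega)\qquad\text{with}\qquad\sup_{x\in\R^n}\mu(x+K)
\end{equation}
for general measures. The Lebesgue measure forces a loss that is exponential
in $n$. Such a bound says little, however, if $\mu$ lives in far fewer than
$n$ dimensions, or if one wants to keep a fixed proportion of the mass and is
willing to dilate $K$. In this paper we find the correct order in both
situations. We do not address the exact constant in \eqref{e:question}.

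The basic case is the Lebesgue measure on a subspace. For $1\leq m\leq n$ let
\[
R(n,m)=\sup_{K\in\K^n,\;H\in\G(n,m)}
\left(\frac{\vol_m\bigl((K-K)\cap H\bigr)}{\max_{x\in\R^n}\vol_m\bigl(K\cap(x+H)\bigr)}\right)^{1/m}.
\]
Rudelson \cite{Ru1} discovered that this quantity is unbounded, and proved the
following estimates. He applied the upper one in \cite{Ru2} to Banach-Mazur
distances between non-symmetric convex bodies.

\begin{thm}[Rudelson]\label{t:Rudelson}
For $1\leq m<n$,
\[
c\min\Bigl\{\sqrt m,\sqrt{\log(1+n/m)}\Bigr\}\leq R(n,m)\leq C\min\bigl\{\sqrt m,\,n/m\bigr\}.
\]
\end{thm}

The two sides agree when $m\leq c\log n$ or when $m$ is proportional to $n$,
but they only place $\max_mR(n,m)$ between $c\sqrt{\log n}$ and $Cn^{1/3}$.
Roysdon \cite{Ro} extended the bound $Cn/m$ to radially decreasing densities,
and related estimates with a prescribed centre appear in \cite{Tz,Vr}. To our
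knowledge, the order of neither side of Theorem~\ref{t:Rudelson} had been
improved. Our first result shows that neither side is sharp and determines
$R(n,m)$ up to an absolute factor. Throughout the paper,
\[
\psi(n,m)=\min\Bigl\{\sqrt m,\sqrt{n/m}\Bigr\}.
\]

\begin{theorem}\label{t:sections}
For all $1\leq m\leq n$,
\[
\psi(n,m)\leq R(n,m)\leq C\psi(n,m).
\]
In particular, $\max_mR(n,m)$ is of order $n^{1/4}$.
\end{theorem}

The proof also compares the two quantities in \eqref{e:question}, for an
arbitrary measure, in terms of the dimension of its support. By
Theorem~\ref{t:sections} the estimate is optimal up to the value of $C$.

\begin{corollary}\label{c:arbitrary}
Let $K\in\K^n$ and let $\mu$ be a Borel measure concentrated on an
$m$-dimensional affine subspace of $\R^n$. Then
\[
\sup_{\omega\in\R^n}\mu(K-K+\omega)\leq\bigl(C\psi(n,m)\bigr)^m\sup_{x\in\R^n}\mu(x+K).
\]
\end{corollary}

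We call a measure on $\R^n$ \emph{log-concave} if it has a log-concave density
with respect to the Lebesgue measure on some affine subspace. It need not be
finite or even. Our second result is a Rogers-Shephard type inequality for
this whole class, at every scale of dilation.

\begin{theorem}\label{t:logconcave}
Let $K\in\K^n$ and let $\mu$ be a log-concave measure on $\R^n$. Then, for
every $t\geq1$,
\begin{equation}\label{e:lc1}
\sup_{\omega\in\R^n}\mu(K-K+\omega)\leq e^{Cn/t^2}\sup_{x\in\R^n}\mu(x+tK),
\end{equation}
and, for every $t\geq Cn^{1/4}$,
\begin{equation}\label{e:lc2}
\sup_{\omega\in\R^n}\mu(K-K+\omega)\leq\bigl(1+e^{-ct/n^{1/4}}\bigr)\sup_{x\in\R^n}\mu(x+tK).
\end{equation}
Conversely, whenever $1\leq t\leq(n/8)^{1/4}$ there exists $K\in\K^n$ such that
\begin{equation}\label{e:lc3}
\gamma_n(K-K)\geq e^{n/(12t^2)}\sup_{x\in\R^n}\gamma_n(x+tK).
\end{equation}
\end{theorem}

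Thus the best constant drops from $e^{c\sqrt n}$ to at most $2$ as $t$ passes
from $cn^{1/4}$ to $Cn^{1/4}$. Taking the Lebesgue measure on $H$ and
$t=\sqrt{n/m}$ in \eqref{e:lc1} gives back $R(n,m)\leq C\sqrt{n/m}$.
Log-concavity cannot be replaced by radial decay: in that class a dilation of
order $n$ is needed for a bounded constant (see Example~\ref{ex:radial}).

The method also applies to projections of symmetric subsets.

\begin{theorem}\label{t:projections}
Let $K\in\K^n$ and $H\in\G(n,m)$. Then $K$ contains a centrally symmetric
convex body $K'$ such that
\[
\vol_m(P_HK)\leq\bigl(C\psi(n,m)\bigr)^m\vol_m(P_HK').
\]
For no pair $m\leq n$ can $C\psi(n,m)$ be replaced by a number smaller than
$\psi(n,m)/2$.
\end{theorem}

Rudelson remarked that the gap in Theorem~\ref{t:Rudelson} arises from his use
of the projection-section inequality of Rogers and Shephard \cite{RS2}. We do
not use that inequality. Instead, the dimension $n$ enters as a rank:
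evaluating non-negative affine functions on $K$ at points of $K$ produces a
non-negative kernel of rank at most $n+1$. We show that, for any non-negative
kernel of rank $r$, a bound on the mean becomes a bound on the $L^p$ norm
after both variables are reweighted at an entropy cost of order $\sqrt{rp}$.
Besides this, Theorems~\ref{t:sections} and \ref{t:projections} need only
classical volume inequalities. Theorem~\ref{t:logconcave} also relies on the
solution of the slicing problem and on two recent estimates from
\cite{CK,KL2}; these are stated in Theorem~\ref{t:tools}.

The plan is the following. Section~\ref{s:kernels} contains the inequality for
kernels. In Section~\ref{s:sections} we prove Theorems~\ref{t:sections} and
\ref{t:projections} and Corollary~\ref{c:arbitrary}, and construct the
extremal examples. Section~\ref{s:logconcave} gives the proof of
Theorem~\ref{t:logconcave}, together with an optimal comparison of the mean
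norms of $K$ and $K-K$. Section~\ref{s:remark} discusses radially decreasing
densities.

\section{A reverse H\"older inequality for kernels of finite rank}\label{s:kernels}

A \emph{kernel of rank at most $r$} on a product of two measurable spaces is a
function $M(u,z)=\sum_{i=1}^ra_i(u)b_i(z)$ with $a_i,b_i$ bounded and
measurable. For probability measures $\alpha\ll\sigma$, the relative entropy
is $D(\alpha|\sigma)=\int\log(\dlat\alpha/\dlat\sigma)\,\dlat\alpha\geq0$.

The principle that a matrix of rank $r$ becomes much simpler after a
reweighting of entropy about $\sqrt r$ comes from work on the log-rank
conjecture: see Lovett \cite{Lo}, Barak, Kothari and Steurer \cite{BKS}, and
\cite{HMST,ST}. The next lemma is a statement of this kind for high moments.

\begin{lemma}\label{l:kernel}
Let $\sigma,\nu$ be probability measures and let $M\geq0$ be a kernel of rank
at most $r$ with $\int M\,\dlat(\sigma\otimes\nu)\leq1$. Let $1\leq p\leq r$.
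Then there exist probability measures $\alpha\ll\sigma$ and $\beta\ll\nu$ such
that
\[
D(\alpha|\sigma)+D(\beta|\nu)\leq3\sqrt{rp}\qquad\text{and}\qquad
\|M\|_{L^p(\alpha\otimes\beta)}\leq e^3.
\]
\end{lemma}

\begin{proof}
Put $T=\sqrt{rp}$ and $Q=1+M$. For $q\geq1$ define
\[
F_q(\alpha,\beta)=D(\alpha|\sigma)+D(\beta|\nu)
+T\log\|Q\|_{L^1(\alpha\otimes\beta)}+T\log\|Q\|_{L^q(\alpha\otimes\beta)},
\]
and let $\Phi(q)=\inf F_q$. All four terms are non-negative. It is therefore
enough to show that the infimum is attained and that $\Phi(p)\leq3T$.

Along a minimizing sequence $(\alpha_j,\beta_j)$ the entropies are bounded. The
densities are then uniformly integrable and, after passing to a subsequence,
converge weakly in $L^1$ to the densities of some $\alpha$ and $\beta$. The
functions $u\mapsto\int Q(u,z)^q\,\dlat\beta_j(z)$ converge pointwise and
boundedly, so uniform integrability gives
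$\int Q^q\,\dlat(\alpha_j\otimes\beta_j)\to\int Q^q\,\dlat(\alpha\otimes\beta)$,
and likewise with exponent $1$. As entropy is weakly lower semicontinuous,
$(\alpha,\beta)$ is a minimizer.

Fix $q$ and a minimizer $(\alpha,\beta)$ of $F_q$. Expectations and norms now
refer to $\alpha\otimes\beta$. Set
\[
A_1=\frac{Q}{\E Q},\qquad A_q=\frac{Q^q}{\E Q^q},\qquad W=A_1+\frac1qA_q.
\]
Let $f=f(u)$ and $g=g(z)$ be bounded with $\E f=\E g=0$. The second derivative
of $s\mapsto F_q\bigl((1+sf)\alpha,(1+sg)\beta\bigr)$ at $s=0$ is
non-negative, that is,
\[
\E f^2+\E g^2+2T\,\E[Wfg]\geq
T\bigl(\E[A_1(f+g)]\bigr)^2+\frac Tq\bigl(\E[A_q(f+g)]\bigr)^2.
\]
Rescaling $f$ and $g$ gives the first estimate below. The other two follow by
taking $g=0$ or $f=0$ and using the Cauchy-Schwarz inequality:
\begin{equation}\label{e:second}
\bigl|\E[Wfg]\bigr|\leq\frac{\|f\|_2\|g\|_2}{T},\quad
\bigl|\E[Wf]\bigr|\leq\sqrt{\frac2T}\,\|f\|_2,\quad
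\bigl|\E[Wg]\bigr|\leq\sqrt{\frac2T}\,\|g\|_2.
\end{equation}

Centring $A_1$ in each of the two variables leaves a kernel of rank at most
$r$. Its singular value decomposition gives
\[
A_1-1=f_0(u)+g_0(z)+\sum_{i=1}^{r'}s_if_i(u)g_i(z),\qquad r'\leq r,\quad s_i>0,
\]
where all the functions are bounded and have mean zero, and
$(f_i)_{i\geq1}$ and $(g_i)_{i\geq1}$ are orthonormal systems. Hence
$v=\|A_1-1\|_2$ satisfies $v^2=\|f_0\|_2^2+\|g_0\|_2^2+\sum_is_i^2$. By
\eqref{e:second} and the Cauchy-Schwarz inequality,
\[
v^2+\frac1q\E\bigl[A_q(A_1-1)\bigr]=\E\bigl[W(A_1-1)\bigr]
\leq v\left(\frac4T+\frac r{T^2}\right)^{1/2}.
\]
Since $v\kappa-v^2\leq\kappa^2/4$ for every $\kappa$, we conclude that
\[
\frac1q\E\bigl[A_q(A_1-1)\bigr]\leq\frac1T+\frac{r}{4T^2}.
\]

The left-hand side controls the growth of the norm in $q$. Indeed, with
$\alpha$ and $\beta$ fixed, and using $\|Q\|_q\geq\|Q\|_1$,
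\begin{equation}\label{e:derivative}
\frac{\partial}{\partial q}\log\|Q\|_q
=\frac1q\E\left[A_q\log\frac{Q}{\|Q\|_q}\right]
\leq\frac1q\E\bigl[A_q\log A_1\bigr]\leq\frac1q\E\bigl[A_q(A_1-1)\bigr].
\end{equation}
As $\Phi(q')\leq F_{q'}(\alpha,\beta)$, with equality for $q'=q$, the upper
right derivative of $\Phi$ at $q$ is at most $1+r/(4T)$. Moreover $\Phi$ is
Lipschitz, because for any pair of measures the derivative in
\eqref{e:derivative} lies between $0$ and $\log\sup Q$. Finally,
$\Phi(1)\leq F_1(\sigma,\nu)\leq2T\log2$ and $p\leq T$. Therefore
\[
\Phi(p)\leq2T\log2+p+\frac{pr}{4T}\leq\left(2\log2+\frac54\right)T\leq3T.\qedhere
\]
\end{proof}

We will apply the lemma in the following setting. Let $U\in\K^d$ be
origin-symmetric and let $\nu$ be a compactly supported probability measure on
$\R^d$. We say that $(U,\nu)$ is \emph{$r$-admissible} if there is a Borel
kernel $M$ of rank at most $r$ on $U\times\supp\nu$ such that
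\begin{equation}\label{e:admissible}
|\esc uz|\leq M(u,z)\quad\text{and}\quad\int M(u,\cdot)\,\dlat\nu\leq1
\qquad\text{for all }u\in U,\ z\in\supp\nu.
\end{equation}
This property is preserved when an invertible linear map is applied to $\nu$
and its inverse transpose to $U$. We write $\nu_\Omega$ for $\nu$ conditioned
on a set $\Omega$.

\begin{corollary}\label{c:kernel}
Let $(U,\nu)$ be $r$-admissible and let $\sigma$ be a probability measure on
$U$. Let $1\leq p\leq r$ and $T=\sqrt{rp}$. Then there is a closed,
origin-symmetric convex set $\Omega\subset\R^d$ such that
\[
\nu(\Omega)\geq e^{-8T}\qquad\text{and}\qquad
\sigma\bigl(\bigl\{u:\|\esc{u}{\cdot}\|_{L^p(\nu_\Omega)}\leq84\bigr\}\bigr)\geq e^{-8T}.
\]
\end{corollary}

\begin{proof}
Take $\alpha$ and $\beta$ from Lemma~\ref{l:kernel}, so that
$\|\esc uz\|_{L^p(\alpha\otimes\beta)}\leq21$, and set
$\Omega=\bigl\{z:\|\esc{\cdot}{z}\|_{L^p(\alpha)}\leq42\bigr\}$. By Markov's
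inequality, $\beta(\Omega)\geq1/2$. The definition of $\Omega$ gives
$\|\esc uz\|_{L^p(\alpha\otimes\nu_\Omega)}\leq42$, so the second set in the
statement has $\alpha$-measure at least $1/2$. Now the standard inequality
$\beta(\Omega)\log\bigl(1/\nu(\Omega)\bigr)\leq D(\beta|\nu)+\log2$ yields
$\log\bigl(1/\nu(\Omega)\bigr)\leq6T+2\log2\leq8T$. The same argument applies
to $\alpha$ and $\sigma$.
\end{proof}

\section{Rogers-Shephard type inequalities for sections and projections}\label{s:sections}

\subsection{The upper bounds}

We first associate admissible pairs with a convex body. As in Rudelson's proof
of the bound $C\sqrt m$, the centre is obtained by averaging, and so it depends
on the measure.

\begin{lemma}\label{l:geometry}
Let $K\in\K^n$ and $H\in\G(n,m)$. For $x_0\in\inter K$ write
$S=(K-x_0)\cap(x_0-K)$.
\begin{enumerate}
\item[(i)] If $\nu$ is a probability measure on $(K-K)\cap H$, then $x_0$ can be
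chosen so that $\bigl(\frac14P_H(S^\circ),\nu\bigr)$ is $(n+1)$-admissible in $H$.
\item[(ii)] If $b$ is the centroid of $P_HK$ and $\nu$ is the uniform probability
measure on $P_HK-b$, then $x_0$ can be chosen so that
$\bigl(\frac14(S^\circ\cap H),\nu\bigr)$ is $(n+1)$-admissible in $H$.
\end{enumerate}
The polars in $H$ of these two bodies are $4(S\cap H)$ and $4P_HS$, respectively.
\end{lemma}

\begin{proof}
A continuous surjection between compact metric spaces has a Borel right
inverse, so all the choices below can be made in a bounded Borel way.

Let $x_0\in\inter K$. Every $u\in S^\circ$ can be written as $u=u_1-u_2$, where
$u_i\in\theta_i(K-x_0)^\circ$, $\theta_i\geq0$ and $\theta_1+\theta_2=1$. The
affine functions $\ell_i(x)=\theta_i-\esc{u_i}{x-x_0}$ are non-negative on $K$.
Their sum $\ell_u=\ell_1+\ell_2$ satisfies $\ell_u(x_0)=1$ and
\begin{align}
|\esc uz|&\leq\ell_u(x)&&\text{if }x+z\in K\text{ and }x-z\in K,\label{e:slack1}\\
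|\esc u{x-x_0}|&\leq\ell_u(x)+1&&\text{if }x\in K.\label{e:slack2}
\end{align}
Indeed, \eqref{e:slack1} follows from $\ell_i(x\pm z)\geq0$, and
\eqref{e:slack2} from
$\esc u{x-x_0}=\ell_2(x)-\ell_1(x)+\theta_1-\theta_2$. Fix a point
$a\in\inter K$.

(i) Write each $z\in(K-K)\cap H$ as $z=x-x'$ with $x,x'\in K$, and put
$y(z)=(x+x')/4+a/2$. Then $y(z)\pm z/4\in K$, and
$x_0=\int y\,\dlat\nu$ belongs to $(K+a)/2\subset\inter K$. Given
$w\in\frac14P_H(S^\circ)$, choose $u\in S^\circ$ with $P_Hu=4w$ and set
$M(w,z)=\ell_u\bigl(y(z)\bigr)$. Since $\ell_u$ is affine, $M$ has rank at most
$n+1$ and $\int M(w,\cdot)\,\dlat\nu=\ell_u(x_0)=1$. By \eqref{e:slack1},
$M(w,z)\geq|\esc u{z/4}|=|\esc wz|$.

(ii) For $z\in P_HK-b$ choose $x\in K$ with $P_Hx=z+b$, and put $y(z)=(x+a)/2$
and $x_0=\int y\,\dlat\nu\in\inter K$. Then $P_H\bigl(y(z)-x_0\bigr)=z/2$. By
\eqref{e:slack2}, the kernel $M(w,z)=\bigl(\ell_{4w}(y(z))+1\bigr)/2$ satisfies
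\eqref{e:admissible}, and again its rank is at most $n+1$.

The last assertion is the duality between sections and projections.
\end{proof}

We need two classical inequalities. Let $L\in\K^m$ with $0\in\inter L$, let
$p\geq1$, and put
\[
V_p(L)=\left\{u\in\R^m:\frac1{\vol_m(L)}\int_L|\esc uz|^p\,\dlat z\leq1\right\}.
\]
Lutwak and Zhang \cite{LZ} proved that $\vol_m(L)\vol_m\bigl(V_p(L)\bigr)$ is
largest for $L=B_m$. Since $V_p(B_m)\subset C\sqrt{m/p}\,B_m$ for $p\leq m$,
this gives
\begin{equation}\label{e:LZ}
\vol_m(L)\vol_m\bigl(V_p(L)\bigr)\leq\bigl(C\sqrt{m/p}\bigr)^m\vol_m(B_m)^2,
\qquad1\leq p\leq m.
\end{equation}
The Bourgain-Milman inequality \cite{BM} states that every origin-symmetric
$U\in\K^m$ satisfies
\begin{equation}\label{e:BM}
\vol_m(U)\vol_m(U^\circ)\geq c^m\vol_m(B_m)^2.
\end{equation}

\begin{proposition}\label{p:volume}
Let $L\in\K^m$ with $0\in\inter L$, and let $\nu$ be the uniform probability
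measure on $L$. If $(U,\nu)$ is $r$-admissible and $m\leq r$, then
\[
\vol_m(L)\leq\bigl(C\psi(r,m)\bigr)^m\vol_m(U^\circ).
\]
\end{proposition}

\begin{proof}
Let $p=\max\{1,m^2/r\}$, so that $1\leq p\leq m$ and $\sqrt{m/p}=\psi(r,m)$. We
claim that there is $L'\in\K^m$ with $0\in\inter L'$ and
\[
\vol_m(L)\leq e^{8m}\vol_m(L'),\qquad\vol_m(U)\leq e^{8m}\vol_m\bigl(84V_p(L')\bigr).
\]
If $m^2<r$, take $L'=L$: here $p=1$, and $U\subset V_1(L)$ by
\eqref{e:admissible}. If $m^2\geq r$, apply Corollary~\ref{c:kernel} with
$\sigma$ uniform on $U$. Then $T=m$, and we take $L'=L\cap\Omega$; note that
$0\in\inter\Omega$, since $\Omega$ is convex, origin-symmetric and of positive
volume.

Multiplying the two inequalities and using \eqref{e:LZ}, we obtain
\[
\vol_m(L)\vol_m(U)\leq\bigl(C\psi(r,m)\bigr)^m\vol_m(B_m)^2.
\]
The result now follows from \eqref{e:BM}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{t:sections} and \ref{t:projections}]
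Let $L=(K-K)\cap H$. By Lemma~\ref{l:geometry}(i) and
Proposition~\ref{p:volume} with $r=n+1$, there is $x_0\in\inter K$ such that
\begin{equation}\label{e:core}
\vol_m(L)\leq\bigl(C\psi(n,m)\bigr)^m\vol_m(S\cap H).
\end{equation}
Since $x_0+(S\cap H)\subset K\cap(x_0+H)$, we get $R(n,m)\leq C\psi(n,m)$. For
Theorem~\ref{t:projections}, use Lemma~\ref{l:geometry}(ii) instead, apply
Proposition~\ref{p:volume} to $P_HK-b$, and take $K'=x_0+S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:arbitrary}]
Let $\mu$ be concentrated on $z+H$, and let $L$ and $S$ be as in
\eqref{e:core}. The set $(K-K+\omega)\cap(z+H)$ lies in a translate of $2L$.
As $S\cap H$ is origin-symmetric and contained in $L$, the usual packing
argument gives
\[
N(2L,S\cap H)\leq\frac{\vol_m\bigl(2L+\frac12(S\cap H)\bigr)}{\vol_m\bigl(\frac12(S\cap H)\bigr)}
\leq5^m\frac{\vol_m(L)}{\vol_m(S\cap H)}.
\]
Every translate of $S\cap H$ lies in a translate of $K$, so \eqref{e:core}
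finishes the proof.
\end{proof}

\subsection{The lower bounds}

Rudelson's examples are assembled from blocks, each of which spends
exponentially many dimensions in $k$ to gain a factor $\sqrt k$. We keep the
block structure but use a block of dimension of order $k^2$.

\begin{example}\label{ex:block}
Let $\mathrm{Sym}_k$ be the space of real symmetric $k\times k$ matrices, with
the positive semidefinite order, and let
\[
K_k=\bigl\{(y,Y)\in\R^k\times\mathrm{Sym}_k:\ yy^{\mathsf T}\leq Y,\ \tr Y\leq1\bigr\}.
\]
The first condition says that $\esc\theta y^2\leq\esc{Y\theta}\theta$ for all
$\theta\in\R^k$, so $K_k$ is convex. It is compact and has
$\bigl(0,\Id/(2k)\bigr)$ as an interior point. Thus it is a convex body of
dimension $k(k+3)/2$.

Its projection onto $\R^k$ is $B_k$. Since $(\pm y,yy^{\mathsf T})\in K_k$ for
$y\in B_k$, we have $(K_k-K_k)\cap\R^k=2B_k$. On the other hand, the section of
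$K_k$ at height $Y$ is the ellipsoid $Y^{1/2}B_k$. By the arithmetic-geometric
mean inequality its volume is at most $k^{-k/2}\vol_k(B_k)$. Finally, if both
points $(y_0,Y_0)\pm(y,Y)$ lie in $K_k$, then adding the two matrix
inequalities gives $yy^{\mathsf T}\leq Y_0$. Hence a subset of $K_k$ that is
symmetric about $(y_0,Y_0)$ projects into $y_0+Y_0^{1/2}B_k$.

Now let $m=k_1+\dots+k_b$, where all $k_i\geq k$ and
$\sum_ik_i(k_i+3)/2\leq n$. Let $K\in\K^n$ be the product of
$K_{k_1},\dots,K_{k_b}$ and of a cube in the remaining coordinates, and let
$H=\R^{k_1}\times\dots\times\R^{k_b}$. The above remarks give
\begin{equation}\label{e:example}
\vol_m\bigl((K-K)\cap H\bigr)\geq\bigl(2\sqrt k\bigr)^m\max_x\vol_m\bigl(K\cap(x+H)\bigr),
\end{equation}
as well as $\vol_m(P_HK)\geq k^{m/2}\vol_m(P_HK')$ for every centrally
symmetric convex body $K'\subset K$.
\end{example}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{t:sections} and \ref{t:projections}]
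If $n<2m$ then $\psi(n,m)<2$, and a cube with a coordinate subspace gives both
bounds. If $n\geq2m$, let $k=\min\bigl\{m,\lfloor n/m\rfloor-1\bigr\}$. Then
$k\geq1$ and $k\geq\psi(n,m)^2/3$. Write $m=k_1+\dots+k_b$ with
$k\leq k_i\leq2k-1$. Since $\sum_ik_i(k_i+3)/2\leq m(k+1)\leq n$,
Example~\ref{ex:block} applies, and $2\sqrt k\geq\psi(n,m)$.
\end{proof}

\section{Rogers-Shephard type inequalities for measures with log-concave densities}\label{s:logconcave}

For a general log-concave measure we replace the volume estimate of
Proposition~\ref{p:volume} by an estimate for the covering numbers of $U$, and
then turn the latter into a bound for $h_U$.

\subsection{Known results on log-concave vectors}

A random vector is \emph{isotropic} if it has mean zero and identity
covariance. For a log-concave random vector $Y$ and a seminorm $f$, Borell's
lemma gives (see \cite[Section~2.4]{BGVV})
\begin{equation}\label{e:Borell}
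\|f(Y)\|_q\leq C\frac qp\|f(Y)\|_p\quad(1\leq p\leq q),\qquad
\Prob\bigl(f(Y)>s\,\E f(Y)\bigr)\leq2e^{-cs}.
\end{equation}
We also use the following three facts.

\begin{thm}\label{t:tools}
Let $Y$ be an isotropic log-concave random vector in $\R^d$.
\begin{enumerate}
\item[(i)] The density of $Y$ is at most $C^d$.
\item[(ii)] If $Y_1,\dots,Y_j$ are independent copies of $Y$, then
$Z=(Y_1+\dots+Y_j)/\sqrt j$ can be coupled with $G$ so that
$\E|Z-G|^2\leq d/j$.
\item[(iii)] Let $Y$ be compactly supported. There are a Brownian motion
$(w_s)$ and adapted random probability measures $(\nu_s)$ with the following
properties. The law of $Y$ is $\E\nu_s$. The density of $\nu_s$ is
$e^{-s|y|^2/2}$ times a log-concave function, its covariance satisfies
$\Sigma_s\leq\Id/s$, and its barycentre is $a_s=\int_0^s\Sigma_v\,\dlat w_v$.
The expected number of eigenvalues of $\Sigma_s$ in $[3,\infty)$ is at most
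$Cd\exp(-s^{-c})$.
\end{enumerate}
\end{thm}

Part (i) is the slicing theorem of Klartag and Lehec \cite{KL1}, based on a
bound of Guan \cite{Gu}. Part (iii) describes Eldan's stochastic localization
\cite{El}; the eigenvalue estimate, obtained by Guan's technique, is in
\cite[Section~5]{KL2}.

Part (ii) follows from a theorem of Chen and Klartag \cite[Theorem~1.5]{CK}.
Under regularity assumptions, they show that the Stein kernel $\tau$ of $Y$
constructed by Fathi \cite{Fa}, which has mean $\Id$, satisfies
$\E\|\tau(Y)\|_{\mathrm{HS}}^2\leq2d$. Hence $Z$ has the Stein kernel
$\tau_Z=\E\bigl[j^{-1}\sum_i\tau(Y_i)\,\big|\,Z\bigr]$, with
$\E\|\tau_Z-\Id\|_{\mathrm{HS}}^2\leq d/j$. This quantity bounds the square of
the quadratic Wasserstein distance from $Z$ to $G$
\cite[Proposition~3.1]{LNP}. The regularity assumptions are removed by the
approximation in \cite[Section~3]{CK}, which converges in that distance.

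\subsection{Covering numbers of admissible bodies}

\begin{lemma}\label{l:Lp_ball}
Let $Y$ be isotropic and log-concave in $\R^d$, let $p\geq1$, and let
$V=\bigl\{u:\|\esc uY\|_p\leq1\bigr\}$. Then
\[
\log N\bigl(V,Cp^{-1/2}B_d\bigr)\leq C\bigl(\sqrt{dp}+p\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{e:Borell} we have $V\subset CB_d$. Expanding the exponential and using
\eqref{e:Borell} again, we find $c_1$ such that $\E e^{c_1p\esc uY}\leq e^p$ for
all $u\in2V$.

Let $\delta\geq C_1/\sqrt p$, and let $\Theta\subset2V\cap4\delta B_d$ be a
$\delta$-separated set of cardinality $e^h>1$. Put
$j=\lceil c_2^2\delta^2h\rceil$; the constants $c_2$ and $C_1$ are chosen
below. With $Z$ as in Theorem~\ref{t:tools}(ii), we have
$\E e^{c_1p\sqrt j\esc uZ}\leq e^{pj}$ for $u\in\Theta$, and hence
\[
\E\max_{u\in\Theta}\esc uZ\leq\frac{h+pj}{c_1p\sqrt j}.
\]
Sudakov's inequality states that
$\E\max_{u\in\Theta}\esc uG\geq c_0\delta\sqrt h$. We combine these two bounds
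with Theorem~\ref{t:tools}(ii) and with
$c_2\delta\sqrt h\leq\sqrt j\leq c_2\delta\sqrt h+1$ to get
\[
\begin{split}
c_0\delta\sqrt h&\leq4\delta\sqrt{\frac dj}+\frac{h}{c_1p\sqrt j}+\frac{\sqrt j}{c_1}\\
&\leq\frac4{c_2}\sqrt{\frac dh}
+\left(\frac1{c_1c_2C_1^2}+\frac{c_2}{c_1}\right)\delta\sqrt h+\frac1{c_1}.
\end{split}
\]
Choose $c_2$ small, and then $C_1$ large, so that the bracket is at most
$c_0/2$. It follows that $h\leq C\bigl(\sqrt d/\delta+\delta^{-2}\bigr)$.

Any $\delta$-separated subset of $V$ that lies in a ball of radius $2\delta$ is
carried into $2V\cap4\delta B_d$ by subtracting one of its points. Therefore
\[
\log N(V,\delta B_d)\leq\log N(V,2\delta B_d)+C\bigl(\sqrt d/\delta+\delta^{-2}\bigr).
\]
Summing over $\delta=2^iC_1/\sqrt p$, $i\geq0$, proves the lemma.
\end{proof}

\begin{proposition}\label{p:entropy}
Let $\nu$ be isotropic, log-concave and compactly supported in $\R^d$, and let
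$(U,\nu)$ be $r$-admissible with $d\leq r$. Then $U\subset CB_d$ and
\[
\log N(U,\eps B_d)\leq C\sqrt r/\eps\qquad\text{for all }\eps>0.
\]
\end{proposition}

\begin{proof}
The inclusion follows from \eqref{e:admissible} and \eqref{e:Borell}. Let
$1\leq p\leq r$, $T=\sqrt{rp}$ and $\eps=C_2/\sqrt p$, where $C_2$ is a large
constant; in particular $U\subset C_2B_d$. Let $\Theta$ be a maximal
$\eps$-separated subset of $U$, and apply Corollary~\ref{c:kernel} with
$\sigma$ uniform on $\Theta$.

Let $X'$ have law $\nu_\Omega$ and covariance $\Sigma$. Since $\Omega$ is
convex, $Y=\Sigma^{-1/2}(X'-\E X')$ is isotropic and log-concave. A proportion
at least $e^{-8T}$ of the points $u\in\Theta$ satisfy
$\|\esc u{X'}\|_p\leq84$. These points lie in $168\,\Sigma^{-1/2}V$, with $V$ as
in Lemma~\ref{l:Lp_ball}. By that lemma they are covered by $e^{CT}$ translates
of $Cp^{-1/2}\Sigma^{-1/2}B_d$.

We next cover this ellipsoid. Let $s_1\leq\dots\leq s_d$ be the eigenvalues of
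$\Sigma^{1/2}$, and consider the marginal of $\nu_\Omega$ on the span of the
first $l$ eigenvectors. Its density is at most $e^{8T}C^l$, by
Theorem~\ref{t:tools}(i) applied to the corresponding marginal of $\nu$. On the
other hand, since Gaussian vectors maximize entropy for a given covariance, the
supremum of this density is at least $(2\pi e)^{-l/2}(s_1\cdots s_l)^{-1}$.
Thus, for a suitable $C_3$, the semiaxes $b_i=(C_3s_i)^{-1}$ of
$\mathcal E=C_3^{-1}\Sigma^{-1/2}B_d$ satisfy
\[
b_1\cdots b_l\leq e^{8T}\qquad\text{for every }l.
\]
Let $l$ be the number of semiaxes larger than $2$, so that $2^l\leq e^{8T}$. The
ellipsoid with semiaxes $b_1,\dots,b_l$ is covered by
$3^lb_1\cdots b_l\leq e^{CT}$ unit balls. Hence
$N(\mathcal E,3B_d)\leq e^{CT}$.

Altogether, a proportion $e^{-8T}$ of $\Theta$ is covered by $e^{CT}$ balls of
radius $C/\sqrt p$, where $C$ does not depend on $C_2$. If $C_2>2C$, each ball
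contains at most one point of $\Theta$. So
$\log N(U,\eps B_d)\leq\log|\Theta|\leq CT$, which is the assertion for
$C_2/\sqrt r\leq\eps\leq C_2$. For larger $\eps$ there is nothing to prove. For
smaller $\eps$,
\[
\log N(U,\eps B_d)\leq Cr+d\log\frac{3C_2}{\eps\sqrt r}\leq\frac{C\sqrt r}\eps.\qedhere
\]
\end{proof}

\subsection{From covering numbers to measures}

Dudley's entropy bound applies to Gaussian vectors, and transferring it
directly to a log-concave vector would cost a logarithmic factor. We avoid this
loss by making the comparison separately on subspaces of geometrically
decreasing dimension. The first lemma adapts an argument of Eldan and Lehec
\cite{EL}.

\begin{lemma}\label{l:comparison}
Let $Y$ be isotropic, log-concave and compactly supported in $\R^d$, and let
$W\subset B_d$ be an origin-symmetric convex body. Then, for $0<s\leq1$,
\[
\E h_W(Y)\leq4s^{-1/2}\,\E h_W(G)+Cs^2\sqrt d.
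\]
\end{lemma}

\begin{proof}
We use Theorem~\ref{t:tools}(iii). By Harg\'e's inequality \cite{Ha}, a
probability measure with a log-concave density with respect to a centred
Gaussian measure is, after centring, dominated by that Gaussian measure on
convex functions. Hence
\[
\E h_W(Y)\leq\E\int h_W(y-a_s)\,\dlat\nu_s(y)+\E h_W(a_s)
\leq s^{-1/2}\,\E h_W(G)+\E h_W(a_s).
\]
Split $\Sigma_v=\Sigma_v'+\Sigma_v''$ into its spectral parts in $[0,3)$ and in
$[3,\infty)$, and let $a_s=a'+a''$ be the corresponding splitting of the
stochastic integral. If $\tilde w$ is an independent Brownian motion, then by
L\'evy's characterization both vectors
\[
a'\pm\int_0^s\bigl(9\,\Id-(\Sigma_v')^2\bigr)^{1/2}\,\dlat\tilde w_v
\]
have the law of $3\sqrt s\,G$. By convexity,
$\E h_W(a')\leq3\sqrt s\,\E h_W(G)$. Finally, $h_W(a'')\leq|a''|$ and
\[
\E|a''|^2=\int_0^s\E\tr\bigl((\Sigma_v'')^2\bigr)\,\dlat v
\leq Cd\int_0^sv^{-2}\exp(-v^{-c})\,\dlat v\leq Cds^4.\qedhere
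\]
\end{proof}

The next proof follows the halving scheme of Milman and Pisier \cite{MP}. It
uses the $\ell$-position of Figiel, Tomczak-Jaegermann and Lewis together with
Pisier's bound on the $K$-convexity constant (see \cite[Chapters~2 and
3]{Pi}): if $L\in\K^l$ is origin-symmetric and $aB_l\subset L\subset bB_l$,
then there is a positive definite operator $\Lambda$ with
\begin{equation}\label{e:MM}
\E h_L(\Lambda G)\;\E\|\Lambda^{-1}G\|_L\leq Cl\log(1+b/a).
\end{equation}

\begin{lemma}\label{l:chaining}
Let $X$ be isotropic, log-concave and compactly supported in $\R^d$, and let
$k\geq1$. Let $W\subset B_d$ be an origin-symmetric convex body with
$\log N(W,\eps B_d)\leq k/\eps$ for all $\eps>0$. Then
$\E h_W(X)\leq C\sqrt k$.
\end{lemma}

\begin{proof}
Let $F$ be a subspace of dimension $l>2k$, and put $\eps=k/l<1/2$. We claim that
there is an orthogonal decomposition $F=E\oplus F'$ with
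$\dim F'=\lfloor l/2\rfloor$ and
\begin{equation}\label{e:step}
\E h_W(P_EX)\leq C\sqrt k\,\eps^{1/5}.
\end{equation}
Let $B=B_d\cap F$ and $L=P_FW+\eps B$. Then $\eps B\subset L\subset2B$, and $L$
is covered by $e^l$ balls of radius $2\eps$. Take $\Lambda$ as in \eqref{e:MM}.
Let $F'$ be spanned by eigenvectors for its $\lfloor l/2\rfloor$ smallest
eigenvalues, and let $E$ be spanned by the remaining ones. For some
$\lambda>0$ we have $\Lambda\geq\lambda$ on $E$ and
$\Lambda^{-1}\geq\lambda^{-1}$ on $F'$. So \eqref{e:MM} and the contraction
principle give
\[
\E h_L(P_EG)\;\E\|P_{F'}G\|_L\leq Cl\log(1/\eps).
\]
The volume of $L\cap F'$ is at most that of a ball of radius $2e^3\eps$ in $F'$,
because $l\leq3\dim F'$. Integration in polar coordinates and Jensen's
inequality then yield $\E\|P_{F'}G\|_L\geq c\sqrt l/\eps$. As $h_W\leq h_L$ on
$E$ and $\eps\sqrt l=\sqrt{k\eps}$, we obtain
\[
\E h_W(P_EG)\leq C\sqrt{k\eps}\,\log(1/\eps).
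\]
Apply Lemma~\ref{l:comparison} to $P_EX$ and $P_EW$ with $s=\sqrt\eps$. This
gives
\[
\E h_W(P_EX)\leq C\sqrt k\,\bigl(\eps^{1/4}\log(1/\eps)+\eps^{1/2}\bigr),
\]
and \eqref{e:step} follows.

Start from $F=\R^d$ and replace $F$ by $F'$ repeatedly, until a subspace $F_0$
of dimension at most $2k$ is reached. The values of $\eps$ at least double at
each step and stay below $1/2$, so the right-hand sides of \eqref{e:step} add
up to at most $C\sqrt k$. Also
$\E h_W(P_{F_0}X)\leq\E|P_{F_0}X|\leq\sqrt{2k}$. The subadditivity of $h_W$
completes the proof.
\end{proof}

We also need the duality theorem of Artstein, Milman and Szarek \cite{AMS}:
every origin-symmetric $L\in\K^d$ satisfies
\begin{equation}\label{e:duality}
\log N(B_d,CL^\circ)\leq C\log N(L,B_d).
\end{equation}

\begin{proposition}\label{p:measure}
Let $U$ and $\nu$ be as in Proposition~\ref{p:entropy}, and let $X$ have law
$\nu$. Then $\E h_U(X)\leq Cr^{1/4}$ and, for $1\leq t\leq\sqrt r$,
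\[
\sup_{y\in\R^d}\Prob\left(X\in y+\frac t8U^\circ\right)\geq e^{-Cr/t^2}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{p:entropy}, Lemma~\ref{l:chaining} applies to $W=cU$ with
$k=C\sqrt r$. This gives the first assertion.

Let $1\leq s\leq\sqrt r$, and put $\rho=s^2/\sqrt r$ and
$W=(\rho^{-1}U)\cap B_d$. By Proposition~\ref{p:entropy},
$\log N(W,\eps B_d)\leq Cr/(s^2\eps)$. Lemma~\ref{l:chaining} with $k=Cr/s^2$
gives
\[
\E h_{U\cap\rho B_d}(X)=\rho\,\E h_W(X)\leq Cs.
\]
So, with probability at least $1/2$,
\[
X\in Cs\,(U\cap\rho B_d)^\circ\subset Cs\bigl(U^\circ+\rho^{-1}B_d\bigr).
\]
By \eqref{e:duality} for $L=\rho^{-1}U$ and Proposition~\ref{p:entropy}, the
ball $\rho^{-1}B_d$ is covered by $e^{Cr/s^2}$ translates of $CU^\circ$. Since
$r/s^2\geq1$, it follows that there is a constant $C_4\geq1$ with
\[
\sup_y\Prob\bigl(X\in y+C_4sU^\circ\bigr)\geq e^{-Cr/s^2}.
\]
If $t\geq8C_4$, take $s=t/(8C_4)$. Otherwise take $s=1$ and cover $C_4U^\circ$
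by at most $(1+16C_4)^d\leq e^{Cr}$ translates of $\frac18U^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:logconcave}]
We may assume that $\mu$ is not a point mass. Fix $\omega$ with
$\mu(K-K+\omega)>0$, and let $Z$ be distributed according to $\mu$ conditioned
on $K-K+\omega$. The vector $X=(Z-\E Z)/2$ takes its values in $K-K$. It is
centred and has a log-concave density on some linear subspace $H$.

Let $x_0$, $S$ and $U=\frac14P_H(S^\circ)$ be given by
Lemma~\ref{l:geometry}(i) for the law of $X$. After a linear change of
variables in $H$ that makes $X$ isotropic, Proposition~\ref{p:measure} applies
with $r=n+1$. Since $U^\circ=4(S\cap H)$, it gives
\[
\E\|Z-\E Z\|_S\leq Cn^{1/4}\qquad\text{and}\qquad
\sup_y\Prob(Z\in y+tS)\geq e^{-Cn/t^2}
\]
for $1\leq t\leq\sqrt{n+1}$. Moreover, as $S\subset K-x_0$,
\[
\mu(K-K+\omega)\,\Prob(Z\in y+tS)\leq\sup_x\mu(x+tK)
\qquad\text{for all $y$ and all $t>0$.}
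\]
This proves \eqref{e:lc1} for $t\leq\sqrt{n+1}$. By \eqref{e:Borell},
$\Prob(Z\in\E Z+tS)\geq1-2e^{-ct/n^{1/4}}$, which proves \eqref{e:lc2} for
$t\geq C_5n^{1/4}$, with a suitable $C_5$.

For $t\geq C_5n^{1/4}$, inequality \eqref{e:lc2} implies \eqref{e:lc1}, because
$e^{-ct/n^{1/4}}\leq Cn/t^2$. If $\sqrt{n+1}<t<C_5n^{1/4}$, then
$n/t^2\geq C_5^{-2}$, and \eqref{e:lc1} follows from the case $t=\sqrt{n+1}$.

It remains to prove \eqref{e:lc3}. Let $k=\lceil t^2\rceil\leq2t^2$, so that
$k(k+3)/2\leq2k^2\leq n$. In Example~\ref{ex:block} take
$b=\lfloor n/(2k^2)\rfloor$ blocks of size $k$. Then
$m=bk\geq n/(4k)\geq n/(8t^2)$, and \eqref{e:example} gives
\[
\vol_m\bigl((K-K)\cap H\bigr)\geq2^m\max_x\vol_m\bigl(tK\cap(x+H)\bigr).
\]
Let $\mu_\delta$ be the product of the measure $e^{-\delta|y|^2}\dlat y$ on $H$
and the centred Gaussian probability measure with covariance $\delta\,\Id$ on
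$H^\bot$. By Fubini's theorem, $\sup_x\mu_\delta(x+tK)$ is at most the maximum
above. As $\delta\to0$, $\mu_\delta(K-K)$ tends to the left-hand side, since
$0\in\inter(K-K)$. Now $2^m>e^{n/(12t^2)}$, and $\mu_\delta$ is a multiple of an
invertible linear image of $\gamma_n$. Hence a linear image of $K$ satisfies
\eqref{e:lc3}.
\end{proof}

We close the section by comparing the mean norms of $K$ and $K-K$. No change of
linear position is involved.

\begin{corollary}\label{c:mean_norm}
For every $K\in\K^n$ there is $x\in\inter K$ such that
\[
\E\|G\|_{K-x}\leq\E\|G\|_{(K-x)\cap(x-K)}\leq Cn^{1/4}\,\E\|G\|_{K-K}.
\]
The order $n^{1/4}$ is optimal, even for the leftmost term.
\end{corollary}

\begin{proof}
Scale $K$ so that $\E\|G\|_{K-K}=1/10$. Then $\gamma_n(K-K)\geq0.9$. By
\eqref{e:lc2} there are $t\leq Cn^{1/4}$ and $x$ with
$\gamma_n\bigl(t(K-x)\bigr)\geq0.85$. The origin-symmetric set
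$t\bigl((K-x)\cap(x-K)\bigr)$ then has measure at least $0.7$. In particular
$x\in\inter K$, and Borell's lemma gives the inequality.

For optimality, let $n\geq2$ and take a single block of size
$k=\lfloor\sqrt{n/2}\rfloor$ in Example~\ref{ex:block}. Put
$G_\delta=P_HG+\delta P_{H^\bot}G$. As $\delta\to0$,
$\E\|G_\delta\|_{K-K}$ tends to $\frac12\E|P_HG|$. For every $x\in\inter K$, the
section $(K-x)\cap H$ has volume at most $k^{-k/2}\vol_k(B_k)$. So Jensen's
inequality and polar coordinates give
\[
\E\|G_\delta\|_{K-x}\geq\E\|P_HG\|_{K-x}\geq\sqrt k\,\E|P_HG|.
\]
Since $G_\delta$ is an invertible linear image of $G$, a linear image of $K$ has
ratio at least $\sqrt k\geq cn^{1/4}$.
\end{proof}

\section{A remark for measures with radially decreasing densities}\label{s:remark}

The inequality of \cite{AHRYZ} quoted in the introduction holds for every
density $\phi$ that is radially decreasing, meaning that
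$\phi(sx)\geq\phi(x)$ for $s\in[0,1]$. One may ask whether
Theorem~\ref{t:logconcave} extends to this class. It does not, even for
characteristic functions of star-shaped sets.

\begin{example}\label{ex:radial}
Identify $\R^n$ with the hyperplane $\{z\in\R^{n+1}:\sum_iz_i=0\}$, and let $K$
be a translate of $\conv\{e_1,\dots,e_{n+1}\}$ lying in it. The translates of
$tK$ are the sets $\{z:z_i\geq x_i\text{ for all }i\}$ with $\sum_ix_i=-t$. Let
$t\geq1$ be such that $k=\lfloor(n+1)/(4t+4)\rfloor\geq1$, and consider the
points
\[
v=\frac1k\left(\sum_{i\in I}e_i-\sum_{i\in J}e_i\right)\in K-K,
\]
where $I$ and $J$ are disjoint sets of $k$ indices each. Let $\mu$ be the law
of $\xi v$, where $v$ is uniform among these points and $\xi$ is independent of
$v$, with density $ns^{n-1}$ on $[0,1]$.

If the translate of $tK$ determined by $x$ meets $\supp\mu$, then the positive
coordinates of $x$ add up to at most $1$. The negative ones therefore add up to
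at least $-(t+1)$, and at most $2k(t+1)\leq(n+1)/2$ indices satisfy
$x_i\leq-1/(2k)$. If $\xi\geq1/2$ and $\xi v$ lies in the translate, then $J$
consists of such indices. Hence
$\sup_x\mu(x+tK)\leq2^{-k}+2^{-n}\leq2\cdot2^{-k}$.

Let $\mu_\eps$ be the uniform probability measure on the union, over all $v$,
of the congruent sets
$\conv\bigl(\{0\}\cup((1-\eps)v+\eps^2B_n)\bigr)$. For small $\eps$ this union
is a star-shaped subset of $K-K$, and $\mu_\eps\to\mu$ weakly as $\eps\to0$. By
compactness, for small $\eps$,
\[
\mu_\eps(K-K)=1\qquad\text{and}\qquad\sup_x\mu_\eps(x+tK)\leq3\cdot2^{-k}.
\]
\end{example}

Thus, for radially decreasing densities and $t\leq cn$, the exponent in
\eqref{e:lc1} has to be at least of order $n/t$, and a bounded constant requires
$t\geq cn$.

\end{document}
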